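\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bX}{\boldsymbol X}
\newcommand{\bY}{\boldsymbol Y}
\newcommand{\tY}{\widetilde{\boldsymbol Y}}
\newcommand{\oH}{\overline H}
\newcommand{\J}{\mathcal J}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\dd}{\,\mathrm d}

\title{The lift of a controlled path at arbitrary regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when paths controlled by a weakly geometric $p$-rough path can be lifted to rough paths compatible with their Gubinelli derivatives. In Banach spaces, lifts exist for all controlled paths of order $\gamma>1$ exactly when $p-\gamma$ is not a positive integer. They are unique exactly when $\gamma>p-1$, and at the exceptional orders one logarithm is lost. More generally, we compute the best possible accuracy of the lift for every modulus of continuity of the top Gubinelli derivative. We also show that a Dini condition is necessary and sufficient for the existence of any measurable way of lifting that is local in time.\\[0.5em]
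MSC classes: 60L20
\end{abstract}

\section*{Introduction}

A path controlled by a rough path can be turned into a rough path. This operation, the lift, is what allows one to push rough paths forward, or to drive one rough differential equation by the solution of another. It goes back to Gubinelli \cite{Gub04,Gub10}. Cass, Driver, Litterer and Rossi Ferrucci \cite{CDLR22} expressed it through ordered shuffles, and their main theorem says that this expression produces a weakly geometric $p$-rough path for every $p$. They work in finite dimensions and assume $\lfloor p\rfloor-1$ Gubinelli derivatives with a remainder of order $\lfloor p\rfloor$. A branched version is given in \cite{Fer22}. In Banach spaces, Lyons and Yang \cite{LY15} obtain lifts under a Young-type condition, and the calculus of controlled paths is developed in \cite{BG20}. In all of these works the controlled path is regular enough for Riemann sums to converge. At the other extreme, the theorem of Lyons and Victoir \cite{LV07} lifts any $1/p$-H\"older path when $p$ is not an integer (see also \cite{TZ20,BZ22}), but such a lift need not reflect the Gubinelli derivatives at all.

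This paper covers the whole range in between. Say that a controlled path has order $\gamma\in(1,\lfloor p\rfloor]$ if its Gubinelli expansion is accurate up to $|t-s|^{\gamma/p}$, so that \cite{CDLR22} is the case $\gamma=\lfloor p\rfloor$. A lift should agree with the ordered shuffle expression at level $m$ up to $|t-s|^{(\gamma+m-1)/p}$. We prove that \emph{all controlled paths of order $\gamma$, in all Banach spaces, have such a lift if and only if $\gamma\notin\{p-1,p-2,\ldots\}$}. At the exceptional orders there is a lift with the loss of one logarithm, and this cannot be improved. At the other orders we parametrise all lifts, and uniqueness holds precisely for $\gamma>p-1$.

These statements are special cases of Theorem~\ref{thm:main}, in which the path has $K$ Gubinelli derivatives and the last has an arbitrary modulus of continuity $\rho$. The theorem identifies an explicit modulus $\rho^*$ as the best possible accuracy of a lift. Theorem~\ref{thm:canonical} then locates the exact boundary of the canonical theory: the product formula of \cite{CDLR22} converges for all data if and only if $\int_0^1\rho(u)u^{K-p}\dd u<\infty$. When this fails, no other Borel or locally bounded recipe, however renormalised, can be local in time. The notion of locality is that of Chevyrev and Ferrucci \cite{CF26}, who rule out bounded, local and homogeneous lifts of H\"older paths of exponent at most $1/2$. Borel local lifts are also studied in \cite{Han26}. Our obstruction needs no homogeneity.

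Several of our tools are known. The algebra rests on a cocycle identity, which appears for polynomial one-forms in \cite{LY15} and is closely related to the half-shuffle homomorphisms of \cite{CP20}. The sewing lemma we use is a variant of those in \cite{FPM08,BZ22}. Correcting one central level at a time is the method of \cite{LV07}, and lacunary series are the classical counterexamples to Young integration. What is new is the existence of compatible lifts beyond the convergent range, the optimal modulus, and the converse statements. The main point in the converse is that an obstruction at a high level cannot be removed by using the freedom available at lower levels.

Section~\ref{sec:alg} contains the algebra. Lifts are constructed in Section~\ref{sec:lift}, where the two main theorems are stated, and their converse parts are proved in Section~\ref{sec:sharp}. Section~\ref{sec:push} treats changes of reference path and pushforwards.

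\section{Jets and ordered shuffles}\label{sec:alg}

Let $U,V,W$ be real Banach spaces. Their tensor powers are completed in norms for which permutations of the factors are isometries and $|a\otimes b|\le|a||b|$. Whenever a $U$-valued path is controlled by a $V$-valued one we assume that, as operators into $U^{\otimes m}$,
\begin{equation}\label{eq:norms}
|h_1\otimes\cdots\otimes h_m|\le|h_1|\cdots|h_m|\qquad\text{for } h_i\in\mathcal L(V^{\otimes n_i},U).
\end{equation}
This is automatic if the powers of $V$ carry the projective norms. It also holds if both spaces carry injective norms, or both carry Hilbert--Schmidt norms.

Let $T((V))=\prod_{n\ge0}V^{\otimes n}$, with the product written by juxtaposition and $a^n$ denoting level $n$ of $a$. Let $\Lie_n(V)\subseteq V^{\otimes n}$ be the closure of the Lie polynomials of degree $n$. By the Baker--Campbell--Hausdorff formula, $G(V)=\exp\prod_{n\ge1}\Lie_n(V)$ is a group. Its truncation at level $m$ is denoted $G^m(V)$. Signatures of piecewise linear paths are dense in each $G^m(V)$: approximate the logarithm by a Lie polynomial in finitely many vectors and apply Chow's theorem \cite[Theorem 7.28]{FV10}.

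An \emph{ordered shuffle} $\pi\in\overline{\mathrm{Sh}}(n_1,\ldots,n_m)$ is a permutation of $n=n_1+\cdots+n_m$ letters which is increasing on each of the consecutive blocks of lengths $n_1,\ldots,n_m$ and satisfies $\pi(n_1)<\pi(n_1+n_2)<\cdots<\pi(n)$. It acts by $\pi_*(v_1\otimes\cdots\otimes v_n)=v_{\pi(1)}\otimes\cdots\otimes v_{\pi(n)}$.

\begin{defn}
A \emph{jet} from $V$ to $U$ is a finite sequence $h=(h^1,h^2,\ldots)$ with $h^n\in\mathcal L(V^{\otimes n},U)$. For $a\in T((V))$ define a vector $\langle h,a\rangle$ and a jet $h\cdot a$ by
\[
\langle h,a\rangle=\sum_{n\ge1}h^n(a^n),\qquad (h\cdot a)^n(b)=\sum_{i\ge0}h^{i+n}(a^i\otimes b).
\]
Define $\Lambda(h,a)\in T((U))$ by $\Lambda^0=1$ and
\begin{equation}\label{eq:Lambda}
\Lambda^m(h,a)=\sum_{n_1,\ldots,n_m\ge1}\ \sum_{\pi\in\overline{\mathrm{Sh}}(n_1,\ldots,n_m)}(h^{n_1}\otimes\cdots\otimes h^{n_m})(\pi_*a^{n_1+\cdots+n_m}).
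\end{equation}
If $g$ is a jet from $U$ to $W$, the jet $g\circledast h$ is defined by $\langle g\circledast h,a\rangle=\langle g,\Lambda(h,a)\rangle$.
\end{defn}

Note that $\langle h\cdot a,b\rangle=\langle h,ab\rangle-\langle h,a\rangle$ when $b^0=1$, and that $(g\circledast h)^n$ involves only the components of $g$ and $h$ of degree at most $n$.

\begin{lem}\label{lem:alg}
For $a,b\in G(V)$ we have $\Lambda(h,a)\in G(U)$, and
\begin{align}
\Lambda(h,ab)&=\Lambda(h,a)\,\Lambda(h\cdot a,b),\label{eq:cocycle}\\
\Lambda(g\circledast h,a)&=\Lambda(g,\Lambda(h,a)),\label{eq:comp}\\
(g\circledast h)\cdot a&=(g\cdot\Lambda(h,a))\circledast(h\cdot a).\label{eq:shift}
\end{align}
\end{lem}

\begin{proof}
Let $z$ be a piecewise $C^1$ path in a finite-dimensional subspace of $V$, with signature $S(z)$, and put $y_t=\langle h,S(z)_{0t}\rangle$. Level $m$ of $S(y)$ is a sum of integrals of $h^{n_1}\otimes\cdots\otimes h^{n_m}$ against $m$ blocks of differentials of $z$. The time variables increase within each block, and the last variables of the blocks increase. Splitting this region according to the total order of the variables gives $S(y)_{0t}=\Lambda(h,S(z)_{0t})$.

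Since $y_t-y_u=\langle h\cdot S(z)_{0u},S(z)_{ut}\rangle$, we likewise have $S(y)_{ut}=\Lambda(h\cdot S(z)_{0u},S(z)_{ut})$. So \eqref{eq:cocycle} is Chen's identity for $y$. Computing the signature of $\langle g,S(y)_{0\cdot}\rangle=\langle g\circledast h,S(z)_{0\cdot}\rangle$ in two ways gives \eqref{eq:comp}. Each level of $\Lambda(h,a)$ depends continuously on finitely many levels of $a$. Hence both identities, and the fact that $\Lambda(h,a)\in G(U)$, extend by density.

By \eqref{eq:cocycle}, both sides of \eqref{eq:shift} take the value $\langle g,\Lambda(h,ab)\rangle-\langle g,\Lambda(h,a)\rangle$ at $b\in G(V)$. These values determine a jet, because $v_1\otimes\cdots\otimes v_n$ is the coefficient of $t_1\cdots t_n$ in $\exp(t_1v_1)\cdots\exp(t_nv_n)$.
\end{proof}

\section{Lifts of controlled paths}\label{sec:lift}

From now on we fix $p\ge2$, $N=\lfloor p\rfloor$, an integer $1\le K\le N-1$, and a continuous, concave, nondecreasing $\rho\colon[0,\infty)\to[0,\infty)$ with $\rho(0)=0$ and $\rho\not\equiv0$. Thus $\rho(x)/x$ is nonincreasing, and $x\lesssim\rho(x)$ on $(0,2]$.

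A \emph{control} is a continuous superadditive function $\omega$ on $\Delta=\{0\le s\le t\le1\}$ that vanishes on the diagonal. We normalise it by $\omega\le1$ and write
\[
x=x_{st}=\omega(s,t)^{1/p}.
\]
\emph{Unless stated otherwise, $\omega(s,t)=t-s$.} Any control is dominated by $\omega(0,t)-\omega(0,s)$, so a time change always leads to this case. For paths we write $H_{st}=H_t-H_s$. Implied constants may depend on the data and on the tensor level, but not on times or scales.

Functions of $x$ are compared on $(0,1]$. A positive function $f$ is \emph{moderate} if $f(y)\asymp f(x)$ for $x/2\le y\le x\le1$, and \emph{almost increasing} if $f(y)\lesssim f(x)$ for $y\le x\le1$. For $\theta\in\R$ and $f$ positive and continuous on $(0,2]$ put
\[
\J_\theta f(x)=\begin{cases}\displaystyle x^\theta\int_0^xf(u)u^{-\theta-1}\dd u&\text{if this integral converges,}\\[1em]
\displaystyle x^\theta\int_x^2f(u)u^{-\theta-1}\dd u&\text{otherwise.}\end{cases}
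\]
The modulus that governs the lift is
\begin{equation}\label{eq:rhostar}
\rho^*=\sum_{k=1}^{N-K}\J_{\theta_k}\rho,\qquad\theta_k=p-K-k.
\end{equation}
The sum runs over exactly those $k\ge1$ for which $\theta_k\ge0$. By part 4 of the next lemma, at most two of its terms can be essentially larger than $\rho$.

\begin{lem}\label{lem:moduli}
Let $\theta\ge0$, $\theta'<\theta$ and $\varphi=\J_\theta\rho$.
\begin{enumerate}
\item $\varphi$ is moderate, $\rho\lesssim\varphi$ and $x\varphi(x)\lesssim\rho(x)$.
\item $x\varphi(x)$ is almost increasing.
\item The same case of the definition of $\J_{\theta'}$ applies to $\varphi$ and to $\rho$, and $\J_{\theta'}\varphi\lesssim\varphi+\J_{\theta'}\rho$.
\item $\J_\eta\rho\lesssim\rho$ if $\eta<0$ or $\eta>1$.
\end{enumerate}
\end{lem}

\begin{proof}
Integrating over $[x/2,x]$ or $[x,2x]$ gives $\rho\lesssim\varphi$. As $x\varphi'=\theta\varphi\pm\rho$, we get $|x\varphi'|\lesssim\varphi$, so $\varphi$ is moderate. In the convergent case $\varphi$ is bounded, so $x\varphi\lesssim x\lesssim\rho$. In the divergent case, the bound $\rho(u)\le u\rho(x)/x$ for $u\ge x$ gives $x\varphi\le2\rho$. The same bound gives part 4 for $\eta>1$, and monotonicity of $\rho$ gives it for $\eta<0$.

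Next, $(u^{-\theta'}\varphi)'\ge u^{-\theta'-1}((\theta-\theta')\varphi-\rho)$. Therefore, for $0<a<b\le2$,
\[
a^{-\theta'}\varphi(a)+(\theta-\theta')\int_a^b\varphi(u)u^{-\theta'-1}\dd u\le b^{-\theta'}\varphi(b)+\int_a^b\rho(u)u^{-\theta'-1}\dd u.
\]
Taking $\theta'=-1$ proves part 2. If $\int_0\rho(u)u^{-\theta'-1}\dd u$ converges, let $a\to0$ and $b=x$. If it diverges, so does the integral for $\varphi$, and we take $a=x$, $b=2$. This proves part 3.
\end{proof}

We need a sewing lemma on both sides of the convergence threshold. The two halves follow \cite{FPM08} and \cite{BZ22}. Write $\delta A_{sut}=A_{st}-A_{su}-A_{ut}$.

\begin{lem}[Sewing]\label{lem:sew}
Let $j\ge2$, and let $f$ be continuous and moderate with $xf(x)$ almost increasing. Let $A$ be a continuous map from $\Delta$ to a Banach space with $|\delta A_{sut}|\le x_{st}^jf(x_{st})$. Then there is a continuous path $I$, depending linearly on $A$, such that
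\[
|A_{st}-I_{st}|\le Cx^j\J_{p-j}f(x),
\]
where $C$ does not depend on $A$. If the integral defining $\J_{p-j}f$ converges at $0$, this holds for every control.
\end{lem}

\begin{proof}
Put $\nu(r)=r^{j/p}f(r^{1/p})$, and suppose first that the integral converges. A partition $P$ of $[s,t]$ with $n$ interior points has one whose two neighbours $u,v$ satisfy $\omega(u,v)\le2\omega(s,t)/n$. Removing points in turn gives, with $\omega=\omega(s,t)$,
\[
\Big|A_{st}-\sum_{[u,v]\in P}A_{uv}\Big|\lesssim\sum_{n\ge1}\nu(\omega/n)\lesssim\omega\int_0^\omega\frac{\nu(r)}{r^2}\dd r=p\,x^j\J_{p-j}f(x).
\]
This is $o(\omega)$. Comparing partitions with a common refinement shows that the Riemann sums converge, and their limit is $I_{st}$.

In the divergent case, define $B$ on dyadic intervals by $B_{01}=0$ and $B_{su}=B_{ut}=\frac12(B_{st}-\delta A_{sut})$, where $u$ is the midpoint of $[s,t]$. Then $A-B$ is additive, so it gives the increments of a function $I$ on the dyadic rationals. Put $B_{st}=A_{st}-I_{st}$ for all dyadic rationals $s\le t$, so that $\delta B=\delta A$. With $\nu_l=\nu(2^{-l})$, on dyadic intervals of length $2^{-n}$ we have
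\[
|B|\le w_n:=2^{-n}\sum_{l\le n}2^l\nu_l.
\]
Let $2^{-n-1}<t-s\le2^{-n}$, and cut $[s,t]$ at its point of smallest denominator. Each half is a union of dyadic intervals whose lengths strictly decrease away from that point. Removing the longest interval at each step gives
\[
|B_{st}|\lesssim\sum_{l\ge n}(w_l+\nu_l)\lesssim w_n+\sum_{l\ge n}\nu_l\lesssim w_n\lesssim x^j\J_{p-j}f(x).
\]
Here we used $\nu_l\lesssim2^{-(l-n)(j-1)/p}\nu_n$ for $l\ge n$. Since $w_n\to0$, the function $I$ is uniformly continuous and extends to $[0,1]$.
\end{proof}

\begin{defn}[Rough paths and controlled paths]\label{def:contr}
A \emph{weakly geometric $p$-rough path} in $V$ is a continuous $\bX\colon\Delta\to G(V)$ such that $\bX_{su}\bX_{ut}=\bX_{st}$ and $|\bX^n_{st}|\lesssim x^n$ for every $n$. An element $\oH=(H,h)$ of $\mathscr D^{K,\rho}_{\bX}(U)$ consists of a path $H$ in $U$ and a path of jets $h_t=(h^1_t,\ldots,h^K_t)$ whose remainders
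\[
R^0_{st}=H_{st}-\langle h_s,\bX_{st}\rangle,\qquad R^n_{st}=h^n_t-(h_s\cdot\bX_{st})^n\quad(1\le n\le K)
\]
satisfy $|R^n_{st}|\lesssim x^{K-n}\rho(x)$ for $0\le n\le K$.
\end{defn}

Keeping all levels of $\bX$ is only a convenience. The first $N$ levels have a unique such extension, which depends on them in a locally Lipschitz way and is weakly geometric (\cite[Theorems 2.2.1 and 2.2.2]{Lyo98}, \cite[Corollary 3.9]{CDLL16}). The controlled paths of \cite{CDLR22} are those with $K=N-1$ and $\rho(x)=x$. We measure the size of the data $(\bX,\oH)$ by
\[
|h_0|+\max_{1\le n\le N}\sup_{s<t}\frac{|\bX^n_{st}|}{x^n}+\max_{0\le n\le K}\sup_{s<t}\frac{|R^n_{st}|}{x^{K-n}\rho(x)}.
\]
The distance $d$ between two sets of data is the same expression applied to the differences of $h_0$, $\bX^n$ and $R^n$. The path $h$ is continuous and bounded.

\begin{defn}[Lift]\label{def:lift}
The \emph{germ} of $\oH$ is $\Gamma_{st}=\Lambda(h_s,\bX_{st})$. Given a moderate function $\sigma$, a \emph{$\sigma$-lift} of $\oH$ is a weakly geometric $p$-rough path $\bY$ in $U$ such that $\bY^1_{st}=H_{st}$ and
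\[
|\bY^m_{st}-\Gamma^m_{st}|\lesssim x^{K+m-1}\sigma(x)\qquad\text{for every }m\ge2.
\]
\end{defn}

Level $m$ has size $x^m$, and $x^{K+m-1}\rho$ is what results when one of its $m$ factors is replaced by the remainder $R^0$. So $\sigma=\rho$ means that no accuracy is lost. The condition $x^{K-1}\sigma(x)\to0$ says that the error is of lower order than $x^m$.

\begin{lem}\label{lem:defect}
The germ takes values in $G(U)$ and satisfies $|\Gamma^m_{st}|\lesssim x^m$ and
\[
|(\Gamma_{su}\Gamma_{ut}-\Gamma_{st})^m|\lesssim x_{st}^{K+m-1}\rho(x_{st}).
\]
\end{lem}

\begin{proof}
The first two claims follow from Lemma~\ref{lem:alg} and \eqref{eq:Lambda}. Let $R$ be the jet $(R^1,\ldots,R^K)$. By \eqref{eq:cocycle},
\begin{equation}\label{eq:defect}
\Gamma_{su}\Gamma_{ut}-\Gamma_{st}=\Gamma_{su}\big(\Lambda(h_u,\bX_{ut})-\Lambda(h_u-R_{su},\bX_{ut})\big).
\end{equation}
At level $i$ of the bracket, each term contains a factor $R^n_{su}$ and is applied to a level of $\bX_{ut}$ that is at least $n+i-1$. It is therefore $O(x^{K-n}\rho\cdot x^{n+i-1})$. Multiplying by $\Gamma^{m-i}_{su}$ gives the bound.
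\end{proof}

We now correct the germ one level at a time. Put
\[
\rho_m=\rho+\sum_{k=1}^{\min(m-1,N-K)}\J_{\theta_k}\rho,\qquad m\ge1.
\]
By Lemma~\ref{lem:moduli}, each $\rho_m$ satisfies the hypotheses on $f$ in Lemma~\ref{lem:sew}, and
\begin{equation}\label{eq:nocompound}
\J_{\theta_{m-1}}\rho_{m-1}\lesssim\rho_m\lesssim\rho^*,\qquad m\ge2.
\end{equation}
In other words, the losses incurred at different levels add up but do not compound. A \emph{partial lift of depth $m$} is a continuous multiplicative $\bY\colon\Delta\to G^m(U)$ with $\bY^1_{st}=H_{st}$ and $|\bY^i_{st}-\Gamma^i_{st}|\lesssim x^{K+i-1}\rho_i(x)$ for $1\le i\le m$. There is exactly one of depth $1$.

\begin{prop}\label{prop:step}
Suppose that $x^{K-1}\rho^*(x)$ is bounded, and let $m\ge2$. Every partial lift of depth $m-1$ extends to one of depth $m$. All extensions are obtained from a given one by adding to level $m$ the increments of an arbitrary path $f$ in $\Lie_m(U)$ with $|f_{st}|\lesssim x^{K+m-1}\rho_m(x)$.
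\end{prop}

\begin{proof}
Let $\bY$ have depth $m-1$. The boundedness assumption gives $|\bY^i_{st}|\lesssim x^i$. Work in the tensor algebra truncated at level $m$ and set
\[
\tY_{st}=\exp\big((\log\bY_{st})^{\le m-1}+(\log\Gamma_{st})^m\big)\in G^m(U).
\]
This agrees with $\bY$ below level $m$. We have $(\log a)^m=a^m+P_m(a)$, where $P_m(a)$ is a linear combination of products $a^{i_1}\cdots a^{i_q}$ with $q\ge2$ and $i_1+\cdots+i_q=m$. Hence $\tY^m-\Gamma^m=P_m(\Gamma)-P_m(\bY)$, and consequently
\begin{equation}\label{eq:tilde}
|\tY^i_{st}-\Gamma^i_{st}|\lesssim x^{K+i-1}\rho_{m-1}(x),\qquad1\le i\le m.
\end{equation}

Let $D_{sut}=\tY_{su}\tY_{ut}-\tY_{st}$. The element $\tY_{st}^{-1}\tY_{su}\tY_{ut}$ of $G^m(U)$ is trivial below level $m$. It therefore equals $1+D_{sut}$, with $D_{sut}\in\Lie_m(U)$. Substitute $\tY=\Gamma+(\tY-\Gamma)$ in the definition of $D$. Lemma~\ref{lem:defect}, \eqref{eq:tilde} and the fact that $x\rho_{m-1}$ is almost increasing give
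\[
|D_{sut}|\lesssim x_{st}^{K+m-1}\rho_{m-1}(x_{st}).
\]

Put $A_{st}=D_{0st}$ and $y_t=\tY_{0t}$. Multiplication by a group element, on either side, fixes tensors of level $m$. Thus $\tY_{st}=y_s^{-1}y_t+A_{st}$ and $\delta A=-D$. Apply Lemma~\ref{lem:sew} in $\Lie_m(U)$, with $j=K+m-1$ and $f=\rho_{m-1}$, to obtain a path $I$. Then
\[
y_s^{-1}y_t+I_{st}=\tY_{st}-(A_{st}-I_{st})
\]
is multiplicative and $G^m(U)$-valued. Since $p-j=\theta_{m-1}$, it is a partial lift by \eqref{eq:nocompound} and \eqref{eq:tilde}.

Finally, two multiplicative $G^m(U)$-valued maps that agree below level $m$ differ by an additive $\Lie_m(U)$-valued function, and adding such a function preserves both properties.
\end{proof}

\begin{thm}[Optimal lifting theorem]\label{thm:main}
Let $\sigma$ be moderate, with $x^{K-1}\sigma(x)\to0$ as $x\to0$. The following are equivalent.
\begin{enumerate}
\item $\rho^*\lesssim\sigma$.
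\item For all Banach spaces $V,U$ and every weakly geometric $p$-rough path $\bX$ in $V$, every $\oH\in\mathscr D^{K,\rho}_{\bX}(U)$ has a $\sigma$-lift.
\item Statement 2 holds for $V=U=\R^2$.
\end{enumerate}
In this case the lifts can be chosen to depend on the data in a locally Lipschitz way. More precisely, for two sets of data of size at most $M$ and at distance $d$, the errors $\bY^m_{st}-\Gamma^m_{st}$ differ by at most $C_{m,M}\,d\,x^{K+m-1}\rho^*(x)$.
\end{thm}

\begin{proof}
Assume 1. Then $x^{K-1}\rho^*$ is bounded, and iterating Proposition~\ref{prop:step} produces all levels of $\bY$. They satisfy $|\bY^m_{st}|\lesssim x^m$, so $\bY$ is a $\rho^*$-lift and hence a $\sigma$-lift.

For the Lipschitz bound, use at each step the extension constructed above, and put $E=\bY-\Gamma$, so that $E^1=R^0$. By \eqref{eq:defect}, both $\tY^m-\Gamma^m$ and $D$ are fixed finite sums of bounded multilinear expressions in $h$, $\bX$, $R$ and $E^1,\ldots,E^{m-1}$. Each term contains a factor $R$ or $E$, and it was these terms that we estimated. The difference of such a term for two sets of data telescopes into terms obeying the same estimate with an extra factor $d$, by induction on $m$. As the sewing map is linear, the bound follows.

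Clearly 2 implies 3. That 3 implies 1 is proved in Section~\ref{sec:sharp}.
\end{proof}

\begin{rem}
The choice $\sigma=\rho^*$ is allowed with one exception. For $K\ge2$ this follows from $x\rho^*\lesssim\rho$. For $K=1$, dominated convergence shows that $\J_\theta\rho(x)\to0$ whenever $\theta>0$. The exception is thus the case where $K=1$, $p$ is an integer and $\int_0^1\rho(u)\dd u/u=\infty$. There $\rho^*$ is unbounded, and the theorem says that no accuracy $\sigma\to0$ can be guaranteed.
\end{rem}

For $\gamma\in(1,N]$, a controlled path \emph{of order $\gamma$} is one with $K=\lceil\gamma\rceil-1$ and $\rho(x)=x^{\gamma-K}$. Its $\rho$-lifts are the rough paths above $H$ with $|\bY^m_{st}-\Gamma^m_{st}|\lesssim|t-s|^{(\gamma+m-1)/p}$ for all $m$. Let $C^\alpha_0$ denote the $\alpha$-H\"older paths starting at $0$.

\begin{cor}[H\"older orders]\label{cor:holder}
\leavevmode
\begin{enumerate}
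\item If $p-\gamma\notin\{1,2,\ldots\}$, every controlled path of order $\gamma$ has a $\rho$-lift. Its $\rho$-lifts are in bijection with
\[
\prod_{2\le m<p-\gamma+1}C_0^{(\gamma+m-1)/p}\big([0,1],\Lie_m(U)\big).
\]
In particular, when $\dim U\ge2$ the lift is unique if and only if $\gamma>p-1$.
\item If $p-\gamma\in\{1,2,\ldots\}$, every controlled path of order $\gamma$ has a $\sigma$-lift with $\sigma(x)=\rho(x)\log(2/x)$. For every moderate $\sigma=o(\rho(x)\log(2/x))$, some controlled path of order $\gamma$ in $\R^2$ has no $\sigma$-lift.
\end{enumerate}
\end{cor}

\begin{proof}
We have $\J_{\theta_k}\rho\asymp\rho$ unless $\theta_k=\gamma-K$, that is $k=p-\gamma$, in which case $\J_{\theta_k}\rho\asymp\rho\log(2/x)$. Now apply Theorem~\ref{thm:main}. In case 1 all $\rho_m$ are comparable to $\rho$, so Proposition~\ref{prop:step} lists the choices at each level. There is no choice when $(\gamma+m-1)/p>1$.
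\end{proof}

We turn to the question of when a lift is canonical. Define $\widehat\Gamma_{st}$, in the tensor algebra truncated at level $N$, as follows. Its levels $0$ and $1$ are $1$ and $H_{st}$, and for $2\le m\le N$ its level $m$ consists of the terms of $\Gamma^m_{st}$ with $n_1+\cdots+n_m\le N$. This is the functional used in \cite{CDLR22}.

A \emph{lifting rule} assigns to all data $(\bX,\oH)$ with $V=U=\R^2$ a multiplicative functional $\bY$, truncated at level $2$, with $\bY^1_{st}=H_{st}$. We ask for no regularity or geometricity of $\bY$, and for no relation with classical integrals. The rule is \emph{local} if $\bY_{st}$ depends only on $\bX_{uv}$, $H_{uv}$ and $h_u$ for $s\le u\le v\le t$.

\begin{thm}[Canonical lifts]\label{thm:canonical}
The following are equivalent.
\begin{enumerate}
\item $\int_0^1\rho(u)u^{K-p}\dd u<\infty$.
\item For all data with $V=U=\R^2$, the products $\prod_{[u,v]\in P}\widehat\Gamma_{uv}$ converge as the mesh of the partition $P$ of $[0,1]$ tends to $0$.
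\item There is a local lifting rule for which $\bY^2_{01}$ is a Borel function of the data.
\item There is a local lifting rule for which $\bY^2_{01}$ is bounded on bounded sets of data.
\end{enumerate}
If 1 holds then, for all Banach spaces and every control, each $\oH\in\mathscr D^{K,\rho}_{\bX}(U)$ has exactly one $\rho^*$-lift. Its increment $\bY^{\le N}_{st}$ is the limit of the above products over partitions of $[s,t]$.
\end{thm}

\begin{proof}
Assume 1, which says that the integral defining $\J_{\theta_1}\rho$ converges at $0$. Since $\rho(u)\gtrsim u$, this forces $\theta_1<1$. So $K=N-1$ and $\rho^*=\J_{\theta_1}\rho=o(x^{\theta_1})$. All later exponents $\theta_k$ are negative. The construction therefore uses only the convergent case of Lemma~\ref{lem:sew}, and gives a $\rho^*$-lift for every control.

Let $\bY$ be any $\rho^*$-lift and put $b=\widehat\Gamma-\bY^{\le N}$. Then $b$ vanishes at levels $0$ and $1$, and $|b_{uv}|\lesssim x^{K+1}\rho^*(x)+x^{N+1}=o(\omega(u,v))$ uniformly. Expand the product of the $\bY_{uv}+b_{uv}$. Consecutive factors $\bY$ merge, and terms with more than $N$ factors $b$ vanish. Hence
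\[
\Big|\prod_{[u,v]\in P}\widehat\Gamma_{uv}-\bY^{\le N}_{st}\Big|\lesssim\sum_{q=1}^N\Big(\sum_{[u,v]\in P}|b_{uv}|\Big)^q\longrightarrow0.
\]
This proves uniqueness and statement 2, and shows that the lift is local. Statements 3 and 4 follow from the Lipschitz bound in Theorem~\ref{thm:main}. The converse implications are proved in Section~\ref{sec:sharp}.
\end{proof}

Condition 1 holds for $K=N-1$ and $\rho(x)=x$, which recovers the lift of \cite{CDLR22}. If it fails, then $x^p\lesssim x^{K+1}\rho_2(x)$. In that case, provided $x^{K-1}\rho^*$ is bounded and $\dim U\ge2$, Proposition~\ref{prop:step} gives every controlled path infinitely many $\rho^*$-lifts.

\section{Obstructions}\label{sec:sharp}

All the obstructions come from one family of planar examples. Put $\mu(r)=r^{K/p}\rho(r^{1/p})$. Since $K+1\le p$, the function $\mu(r)/r$ is nonincreasing, so $\mu$ is subadditive. Also, $\mu(r)r^{-K/p}$ is nondecreasing.

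Fix $1\le k\le N-K$ and real paths $A,Z$ starting at $0$ with
\begin{equation}\label{eq:AZ}
|A_{st}|\lesssim|t-s|^{k/p},\qquad|Z_{st}|\lesssim\mu(t-s).
\end{equation}
Let $v_1,v_2$ be the standard basis of $\R^2$, and let $\ell_k=(\mathrm{ad}\,v_1)^{k-1}v_2\in\Lie_k(\R^2)$. Define
\begin{equation}\label{eq:example}
\bX_{st}=\exp(A_{st}\ell_k),\qquad H_t=\bX^1_{0t}+Z_tv_1,\qquad h_t=(\mathrm{id},0,\ldots,0).
\end{equation}
Then $\bX$ is a weakly geometric $p$-rough path. The remainders are $R^0_{st}=Z_{st}v_1$ and $R^n=0$ for $n\ge1$. So $\oH\in\mathscr D^{K,\rho}_{\bX}(\R^2)$, and its germ is $\Gamma=\bX$. We write $\bY^{[w]}$ for the coordinate of $\bY$ along a word $w$ in the letters $1,2$.

Let $P_n$ be the partition of $[0,1]$ into $2^n$ equal intervals, and put
\[
x_n=2^{-n/p},\qquad a_n=x_n^{-\theta_k}\rho(x_n),\qquad T_n=\sum_{[s,t]\in P_n}Z_sA_{st}.
\]
Note that $a_{n+1}\asymp a_n$. Moreover,
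\begin{equation}\label{eq:discrete}
x_n^{-\theta_k}\J_{\theta_k}\rho(x_n)\asymp\begin{cases}\sum_{l\ge n}a_l&\text{if }\sum_la_l<\infty,\\ \sum_{l\le n}a_l&\text{otherwise.}\end{cases}
\end{equation}

\begin{lem}\label{lem:pair}
There are $A,Z$ that satisfy \eqref{eq:AZ} and vanish at $0$ and $1$, such that
\[
\sum_{n=i}^ja_n\lesssim a_i+T_j-T_i\qquad\text{for all }2\le i<j.
\]
\end{lem}

\begin{proof}
The sequence $q_l=2^l\mu(2^{-l})$ is nondecreasing, and $a_l=q_lx_l^k$. With $q_{-1}=0$ and $c_l=2^{-l}(q_l-q_{l-1})\ge0$, set
\[
Z_t=\sum_{l\ge0}c_l\sin(2\pi2^lt),\qquad A_t=\sum_{l\ge0}x_l^k\big(1-\cos(2\pi2^lt)\big).
\]
For $2^{-n-1}<t-s\le2^{-n}$ we have
\[
|Z_{st}|\le2\pi2^{-n}q_n+2\sum_{l>n}\mu(2^{-l})\lesssim\mu(t-s).
\]
The bound on $A$ follows by the same splitting, since $0<k/p<1$.

The sines with $l\ge n-1$ vanish at the points of $P_n$. Discrete orthogonality therefore gives
\[
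T_n=2^{n-1}\sum_{l\le n-2}c_lx_l^k\sin(2\pi2^{l-n}),\qquad n\ge2.
\]
Since $\sin\phi\le2\sin(\phi/2)$ on $[0,\pi]$, no term decreases when $n$ is replaced by $n+1$. Keeping only the new term, we get $T_{n+1}-T_n\ge2(q_{n-1}-q_{n-2})x_{n-1}^k$. With $\lambda=2^{-k/p}<1$, it follows that
\[
\tfrac12(T_j-T_i)\ge\sum_{l=i-1}^{j-2}(a_l-\lambda a_{l-1})\ge(1-\lambda)\sum_{l=i-1}^{j-2}a_l-\lambda a_{i-2}.
\]
The claim follows because consecutive terms $a_l$ are comparable.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Assume statement 3. First use \eqref{eq:example} with $k=1$, $A_t=t^{1/p}$ and $Z_t=\mu(t)$. A $\sigma$-lift satisfies $\bY^{[12]}_{0t}+\bY^{[21]}_{0t}=Z_tA_t=x^{K+1}\rho(x)$, while the same two coordinates of the germ vanish. Hence $\rho\lesssim\sigma$.

Now fix $1\le k\le N-K$, take $A,Z$ from Lemma~\ref{lem:pair}, and let $\bY$ be a $\sigma$-lift of \eqref{eq:example}. Put
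\[
w=1^k2,\qquad S_n=\sum_{[s,t]\in P_n}\bY^{[w]}_{st},\qquad s_n=x_n^{-\theta_k}\sigma(x_n),\qquad\varepsilon_n=x_n^{K-1}\sigma(x_n).
\]
Thus $a_n\lesssim s_n$ and $\varepsilon_n\to0$. The word $w$ has length $k+1$ and $\bX^{[w]}=0$, so $|S_n|\lesssim2^nx_n^{K+k}\sigma(x_n)=s_n$.

Let $u$ be the midpoint of $[s,t]\in P_n$. The first coordinate of $H$ is $Z$, and $\bY$ is weakly geometric and multiplicative. Hence
\[
\bY^{[w]}_{st}-\bY^{[w]}_{su}-\bY^{[w]}_{ut}=\sum_{i=1}^k\frac{(Z_{su})^i}{i!}\,\bY_{ut}^{[1^{k-i}2]}.
\]
The coordinate $\bX_{ut}^{[1^{k-i}2]}$ equals $A_{ut}$ for $i=1$ and vanishes for $i\ge2$. The corresponding coordinate of $\bY$ differs from it by $O(x_n^{K+k-i}\sigma(x_n))$, and by $0$ when $i=k$. As $|Z_{su}|\lesssim x_n^K\rho(x_n)\lesssim x_n$, the right-hand side is
\[
Z_{su}A_{ut}+O\big(x_n^K\rho(x_n)\,x_n^{K+k-1}\sigma(x_n)\big)=Z_{su}A_{ut}+O(2^{-n}\varepsilon_na_n).
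\]
So the freedom at the lower levels of $\bY$ affects only a term of lower order. The sum of $Z_{su}A_{ut}$ over $P_n$ is $T_{n+1}-T_n$, and we obtain
\[
S_n-S_{n+1}=T_{n+1}-T_n+O(\varepsilon_na_n).
\]
Summing over $i\le n<j$ and using Lemma~\ref{lem:pair} gives
\[
\sum_{n=i}^ja_n\lesssim s_i+s_j+\Big(\sup_{n\ge i}\varepsilon_n\Big)\sum_{n=i}^ja_n.
\]
For $i\ge i_0$, with $i_0$ large, the last term can be absorbed. Thus $\sum_{n=i}^ja_n\lesssim s_i+s_j$ whenever $i_0\le i<j$.

There are three cases.
\begin{itemize}
\item If $\sum a_n=\infty$, fixing $i=i_0$ gives $\sum_{n\le j}a_n\lesssim s_j$ for large $j$.
\item If $\sum a_n<\infty$ and $\liminf s_j=0$, letting $j\to\infty$ along a subsequence gives $\sum_{n\ge i}a_n\lesssim s_i$.
\item If $\sum a_n<\infty$ and $\inf s_j>0$, the same bound is trivial.
\end{itemize}
By \eqref{eq:discrete}, and because both functions are moderate, $\J_{\theta_k}\rho\lesssim\sigma$ in every case. Summing over $k$ yields $\rho^*\lesssim\sigma$.
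\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:canonical}]
Suppose that statement 1 fails. Take $k=1$ and $A,Z$ from Lemma~\ref{lem:pair}. Then $\sum a_n=\infty$, so $T_n\to\infty$. For the data \eqref{eq:example}, the coordinate $[12]$ of the product over $P_n$ is $T_n$. Hence statement 2 fails.

To rule out 3 and 4 we first make $A$ and $Z$ move at different times. On each interval of $P_n$, let $A$ run through its values at double speed during the first half while $Z$ waits. In the second half, let $Z$ run while $A$ waits. These time changes are $2$-Lipschitz, so the constants in \eqref{eq:AZ} remain bounded uniformly in $n$.

For $j\ge1$, transport this pair affinely to $J_j=[2^{-j},2^{1-j}]$ and extend it by zero. Multiply both paths by a number $\eta_j>0$, independent of $n$, which makes the constants in \eqref{eq:AZ} at most $2^{-j}$. Then choose $n=n_j$ with $\eta_j^2T_{n_j}\ge j$, and call the result $(A^j,Z^j)$. For $\alpha,\beta\in\{0,1\}^{\mathbb N}$, consider the data \eqref{eq:example} built from
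\[
A^\alpha=\sum_j\alpha_jA^j,\qquad Z^\beta=\sum_j\beta_jZ^j.
\]
These data form a bounded set and depend continuously on $(\alpha,\beta)$ in the product topology.

Given a local lifting rule, let $\Phi(\alpha,\beta)=\bY^{[12]}_{01}$. Fix $j$, and let $P$ be the partition of $[0,1]$ whose interior points are the endpoints of the half-intervals used in $J_j$. By multiplicativity,
\[
\Phi(\alpha,\beta)=\sum_{[u,v]\in P}\bY^{[12]}_{uv}+\sum_{[u,v]\in P}Z^\beta_uA^\alpha_{uv}.
\]
The second sum equals $\alpha_j\beta_j\eta_j^2T_{n_j}$. By locality, each term of the first sum is independent of $\alpha_j$ or independent of $\beta_j$. Therefore, whatever the other coordinates are,
\begin{equation}\label{eq:mixed}
\sum_{\alpha_j,\beta_j\in\{0,1\}}(-1)^{\alpha_j+\beta_j}\Phi(\alpha,\beta)=\eta_j^2T_{n_j}\ge j.
\end{equation}
So $\Phi$ is unbounded, and statement 4 fails.

Suppose finally that $\Phi$ is Borel. Choose $M$ such that $\{|\Phi|>M\}$ has probability less than $1/4$ under the uniform product measure. By Fubini's theorem, for each $j$ there is a choice of the other coordinates for which all four values in \eqref{eq:mixed} have modulus at most $M$. This is impossible for $j>4M$, so statement 3 fails.
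\end{proof}

\section{Change of reference path and pushforwards}\label{sec:push}

Even when lifts are not unique, they remain compatible with composition. The next result extends the corresponding statement of \cite{CDLR22} to our setting. We assume \eqref{eq:norms} for the pairs $(V,U)$, $(U,W)$ and $(V,W)$, and write $g*h$ for the truncation of $g\circledast h$ to degrees at most $K$.

\begin{prop}\label{prop:change}
Let $\bY$ be a $\rho^*$-lift of $(H,h)\in\mathscr D^{K,\rho}_{\bX}(U)$, and let $(G,g)\in\mathscr D^{K,\rho}_{\bY}(W)$. Then $(G,g*h)\in\mathscr D^{K,\rho}_{\bX}(W)$, and the two controlled paths $(G,g)$ and $(G,g*h)$ have the same $\rho^*$-lifts.
\end{prop}

\begin{proof}
Since $x\rho^*\lesssim\rho$, every level of $\bY_{st}-\Gamma_{st}$ is $O(x^K\rho)$. We may therefore replace $\bY_{st}$ by $\Gamma_{st}=\Lambda(h_s,\bX_{st})$ in the remainder estimates for $(G,g)$. This gives
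\[
G_{st}=\langle g_s\circledast h_s,\bX_{st}\rangle+O(x^K\rho).
\]
It also shows that, in all degrees up to $n\le K$, the jets $g_t$ and $h_t$ agree with $g_s\cdot\Gamma_{st}$ and $h_s\cdot\bX_{st}$ up to $O(x^{K-n}\rho)$. By \eqref{eq:shift},
\[
(g_t\circledast h_t)^n=\big((g_s\circledast h_s)\cdot\bX_{st}\big)^n+O(x^{K-n}\rho),\qquad1\le n\le K.
\]
Truncating $g_s\circledast h_s$ costs $O(x^{K+1})$ in the first display and $O(x^{K+1-n})$ in the second. As $x\lesssim\rho$, the first claim follows.

The map $\Lambda^m(g_s,\cdot)$ is linear and involves only levels at least $m$. Using \eqref{eq:comp},
\[
\Lambda^m(g_s,\bY_{st})=\Lambda^m(g_s\circledast h_s,\bX_{st})+O(x^{K+m-1}\rho^*).
\]
Truncation changes the right-hand side by $O(x^{K+m})$. So the two germs agree within the error allowed for a $\rho^*$-lift.
\end{proof}

Now give the powers of $V$ their projective norms. Let $F\colon V\to U$ be of class $C^{K,\rho}$, meaning that $F$ is $K$ times differentiable and $D^KF$ has modulus of continuity $O(\rho)$ on bounded sets. Let $X$ be a path with increments $\bX^1$. The symmetric part of $\bX^n_{st}$ is $X_{st}^{\otimes n}/n!$, so Taylor's formula shows that
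\[
\overline F(X)=\big(F(X),(DF(X),\ldots,D^KF(X))\big)\in\mathscr D^{K,\rho}_{\bX}(U).
\]
Theorems~\ref{thm:main} and~\ref{thm:canonical} therefore provide pushforwards of rough paths under such maps. For non-integer $p$, this special class of controlled paths is no better behaved than the general one.

\begin{cor}\label{cor:push}
Let $p$ be a non-integer and let $\sigma$ be as in Theorem~\ref{thm:main}. Consider all paths $\overline F(X)$, where $F$ is a $C^{K,\rho}$ map between Euclidean spaces and $\bX$ is a weakly geometric $p$-rough path. They all have $\sigma$-lifts if and only if $\rho^*\lesssim\sigma$. Their products $\prod\widehat\Gamma_{uv}$ all converge if and only if $\int_0^1\rho(u)u^{K-p}\dd u<\infty$.
\end{cor}

\begin{proof}
It suffices to realise the path $H$ and the germ of \eqref{eq:example} in this form, since the two relevant arguments of Section~\ref{sec:sharp} use nothing else. By Assouad's theorem \cite{Ass83} there are $D\in\mathbb N$ and $\xi\colon[0,1]\to\R^D$ with $|\xi_{st}|\asymp|t-s|^{1/p}$. Then $|Z_{st}|\lesssim|\xi_{st}|^K\rho(|\xi_{st}|)$. Whitney's extension theorem for concave moduli \cite[Chapter VI, \S4.6]{Ste70} gives $f\in C^{K,\rho}(\R^D)$ with $f(\xi_t)=Z_t$ and with all derivatives of orders $1,\ldots,K$ vanishing along $\xi$.

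For non-integer $p$, a $1/p$-H\"older path in a graded quotient of a step-$N$ free nilpotent group lifts to a $1/p$-H\"older path in that group \cite{LV07}. Apply this to $(\bX^{\le N},\xi)$ in the quotient $G^N(\R^2)\times\R^D$ of $G^N(\R^2\oplus\R^D)$. We obtain a rough path $\bX'$ that projects onto $\bX$ and lies above the path $X'=(\bX^1_{0\cdot},\xi)$. Let $F(v,y)=v+f(y)v_1$. Then $F(X')=H$. Along $X'$, the first derivative of $F$ is the projection onto $\R^2$ and the derivatives of orders $2,\ldots,K$ vanish. So the germ of $\overline F(X')$ is $\bX$, as required.
\end{proof}

\begin{rem}
Theorems~\ref{thm:main} and~\ref{thm:canonical} hold for every $p\ge2$, and so does the sufficiency in Corollary~\ref{cor:push}. For integer $p$ we have not shown that the counterexamples can be taken of the special form $\overline F(X)$.
\end{rem}

\end{document}
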